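# A short proof of the stability theorem for cross $t$-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $r$, large $t$ and $\frac r{t+2r-1}\le p\le\frac{r+1}{t+2r+1}$, Lee, Siggers and Tokushige determined the maximum of $\mu_p(\mathcal A)\mu_p(\mathcal B)$ over cross $t$-intersecting families. They deduced it from a stability theorem for shifted families. We give a short, self-contained proof of that theorem, which replaces their structure theory and case analysis by a computation with the binomial theorem. One further paragraph removes the shiftedness assumption, a problem they left open.

## 1. Introduction

Let $0<p<1$, $q=1-p$ and $\mu(\mathcal A)=\sum_{A\in\mathcal A}p^{|A|}q^{n-|A|}$ for $\mathcal A\subset2^{[n]}$. Two families $\mathcal A,\mathcal B$ are *cross $t$-intersecting* if $|A\cap B|\ge t$ for all $A\in\mathcal A$ and $B\in\mathcal B$. A family is *shifted* if replacing an element of a member by a smaller element outside that member always gives a member. A cross $t$-intersecting pair is *$t$-nice* if both families are shifted and closed under supersets.

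Adding unused points to the ground set means replacing $\mathcal A$ by $\{A\subset[n']:A\cap[n]\in\mathcal A\}$. This preserves measures, cross $t$-intersection and niceness. As in [8], we therefore take $n$ large; $n>3t$ suffices.

Let $\mathcal F^t_k=\{F\subset[n]:|F\cap[t+2k]|\ge t+k\}$. Comparing $\mathcal F^t_{k+1}\setminus\mathcal F^t_k$ with $\mathcal F^t_k\setminus\mathcal F^t_{k+1}$ gives
$$\mu(\mathcal F^t_{k+1})-\mu(\mathcal F^t_k)=\binom{t+2k}{k}p^{t+k}q^{k+1}\left(\frac{(t+2k+1)p}{k+1}-1\right).\tag{1}$$
So $\mu(\mathcal F^t_k)$ is largest at $k=r$ when
$$\frac r{t+2r-1}\le p\le\frac{r+1}{t+2r+1}.\tag{2}$$

### Previous results

In the range (2), $\mathcal F^t_r$ has the largest measure among $t$-intersecting families. This is due to Ahlswede and Khachatrian [1]; see also Filmus [3]. Ellis, Keller and Lifshitz [2] proved a stability version.

The two-family inequality $\mu(\mathcal A)\mu(\mathcal B)\le\mu(\mathcal F^t_r)^2$ was proved for $r=0$, $t\ge14$ by Frankl, Lee, Siggers and Tokushige [5]. Wu and Feng [9] recently proved the case $r=0$ for all $t$, with stability for $p<1/(t+1)$. Lee, Siggers and Tokushige proved the inequality for $r=1$, $t\ge200$ in [7], and for every $r$ and all $t\ge t_0(r)$ in [8].

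The main result of [8] is a stability theorem, Theorem 4 there. I know of no other proof of it. The proof in [8] splits each family into three classes of lattice walks and imports a structure lemma from [5]. It then treats non-extremal, diagonal and non-diagonal cases separately, using dual walks and the reflection principle.

### Statement

Let $R$ consist of those of the pairs
$$(r-1,r-1),\quad(r,r),\quad(r+1,r+1),\quad(r,r-1),\quad(r+1,r)$$
that have non-negative entries. Given $(s,s')$, put $u=t-s+s'$, $v=t+s-s'$, $\mathcal F=\mathcal F^u_s$ and $\mathcal G=\mathcal F^v_{s'}$. Define
$$\begin{aligned}
X&=p^{t-u}\mu(\mathcal A)+p^{t-v}\mu(\mathcal B),&
X_\Delta&=p^{t-u}\mu(\mathcal A\triangle\mathcal F)+p^{t-v}\mu(\mathcal B\triangle\mathcal G),\\
X_{\mathcal F}&=p^{t-u}\mu(\mathcal F)+p^{t-v}\mu(\mathcal G),&
X_*&=p^{t-u}\mu(\mathcal A\setminus\mathcal F)+p^{t-v}\mu(\mathcal B\setminus\mathcal G).
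\end{aligned}$$

**Theorem 1.** *Let $r\ge0$, $\epsilon_1\in(0,\frac12)$ and $\delta_1\in(0,\frac1{r+2})$. Let $t\ge t_0(r,\epsilon_1,\delta_1)$, and let $p>0$ satisfy (2). Suppose that $\mathcal A,\mathcal B$ are cross $t$-intersecting and*
$$\mu(\mathcal A)\mu(\mathcal B)\ge(1-\delta_1)\mu(\mathcal F^t_r)^2.$$
*Then, after possibly swapping the families and permuting the ground set, there is $(s,s')\in R$, not depending on $\epsilon_1$, such that*

* *(a) $X\le X_{\mathcal F}$, with equality if and only if $(\mathcal A,\mathcal B)=(\mathcal F,\mathcal G)$;*
* *(b) $X_*\le\epsilon_1X_\Delta$;*
* *(c) $\mu(\mathcal A)\mu(\mathcal B)\le\mu(\mathcal F)\mu(\mathcal G)$, with equality if and only if $(\mathcal A,\mathcal B)=(\mathcal F,\mathcal G)$.*

*For $t$-nice families no permutation is needed.*

*Put $\theta=\sqrt{1-\delta_1}$. If $\epsilon_1<\theta/(1+\theta)$, in particular if $\epsilon_1\le2/5$, then with this labelling of the ground set no other pair in $R$ satisfies (a)–(c), for either order of the families.*

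For $t$-nice families this is [8, Theorem 4]. There $(s,s')$ is called unique with no restriction on $\epsilon_1$. Read as uniqueness subject to (a)–(c), this holds exactly under our restriction; see Remark A.

### What is new

The main contribution is the proof. It treats all pairs $(s,s')$ at once and uses only shifting and two classical facts about walks, all proved in Section 2. It also removes two hypotheses of [8]. One is niceness, whose removal is asked for in [8, Section 8]. The other is the lower bound $p\ge\epsilon/t$ when $r=0$.

Everything follows from the next statement, in which $r$ plays no role.

**Theorem 2.** *For all $\Lambda>0$ and $c\in(0,1]$ there are $t_0$ and $L$ with the following property. Let $t\ge t_0$ and $0<p\le\Lambda/t$, and let $\mathcal A,\mathcal B$ be cross $t$-intersecting with $\mu(\mathcal A)\mu(\mathcal B)\ge cp^{2t}$. Then there are integers $0\le s,s'\le L$ and a set $M$ of size $t+s+s'$ such that*
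$$\mathcal F=\mathcal F_M=\{A:|M\setminus A|\le s\},\qquad \mathcal G=\mathcal G_M=\{B:|M\setminus B|\le s'\}$$
*satisfy*
$$\frac{\mu(\mathcal B\setminus\mathcal G)}{\mu(\mathcal G)}\le p\,\frac{\mu(\mathcal F\setminus\mathcal A)}{\mu(\mathcal F)},\qquad
\frac{\mu(\mathcal A\setminus\mathcal F)}{\mu(\mathcal F)}\le p\,\frac{\mu(\mathcal G\setminus\mathcal B)}{\mu(\mathcal G)}.\tag{3}$$
*For shifted families one can take $M=[t+s+s']$, so that $\mathcal F=\mathcal F^u_s$ and $\mathcal G=\mathcal F^v_{s'}$.*

The idea is that, for shifted families, $\mathcal A\times\mathcal B$ lies in the event that a single random walk reaches height $2t$. Up to a negligible error, that event is a union of rectangles with pairwise disjoint sides. A product set inside such a union must lie in one of the rectangles.

**Notation.** Asymptotic notation refers to $t\to\infty$. It is uniform in $n$, in $p\in(0,\Lambda/t]$ and in the families. Put
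$$\alpha=p/q,\qquad\lambda=tp,\qquad w_i=\lambda^i/i!.$$
Note that $q^{-t}=O(1)$ and $w_i\le e^\Lambda$. For bounded $i,j\ge0$,
$$\mu(\mathcal F^{t-i+j}_i)=\binom{t+i+j}{i}p^{t+j}q^i\bigl(1+O(t^{-2})\bigr)\sim w_i\,p^{t-i+j}.\tag{4}$$
Indeed, the measure is $\sum_{k\le i}\binom{t+i+j}kp^{t+i+j-k}q^k$, and each term is $O(p/t)$ times the next.

## 2. Shifting and walks

This section is classical; see Frankl [4].

For $x<y$, the shift $S_{xy}$ replaces each member $A$ having $y\in A$ and $x\notin A$ by $A-y+x$, unless that set is already in the family. It preserves measure. Applied to both families, it preserves cross $t$-intersection. Indeed, an intersection can shrink only if one set, say $A$, moves, while $B$ stays because $B-y+x\in\mathcal B$. In that case $|(A-y+x)\cap B|=|A\cap(B-y+x)|\ge t$. Every non-trivial shift decreases the total sum of elements, so finitely many shifts make both families shifted.

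Let $h_A(\ell)=2|A\cap[\ell]|-\ell$. Under $\mu$, this is a walk that steps up with probability $p$ and down with probability $q$. We assume $p<1/2$.

**Lemma 3.** *Such a walk reaches height $k\ge0$ with probability at most $\alpha^k$.*

*Proof.* This is trivial for $k=0$. For $k\ge1$, use induction on the number of steps and the identity $p\alpha^{k-1}+q\alpha^{k+1}=\alpha^k$. ∎

**Lemma 4.** *Let $\mathcal A,\mathcal B$ be shifted and cross $k$-intersecting, where $k\ge1$. For all $A\in\mathcal A$ and $B\in\mathcal B$ there is $\ell$ with $h_A(\ell)+h_B(\ell)\ge2k$.*

*Proof.* We have $h_A(\ell)+h_B(\ell)=2|A\cap B\cap[\ell]|-2|[\ell]\setminus(A\cup B)|$. Take a counterexample with $|A\cap B|$ minimal, and let $y$ be the $k$-th smallest element of $A\cap B$. Some $x<y$ lies outside $A\cup B$, since otherwise $\ell=y$ works.

Replace $A$ by $A-y+x\in\mathcal A$. The heights at $\ell\ge y$ do not change, and fewer than $k$ common elements precede $y$. So we obtain a counterexample with a smaller intersection, a contradiction. ∎

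## 3. Proof of Theorem 2

### Step 1. A shifted pair concentrates on one rectangle

For $0\le i,j\le t$ define the *cell*
$$\mathcal C_{ij}=\{A:\ |[t]\setminus A|=i,\ \ \{t+1,\dots,t+i+j\}\subset A,\ \ t+i+j+1\notin A\}.$$
The cells are pairwise disjoint, since a member determines both $i$ and $i+j$. Also $\mu(\mathcal C_{ij})=\binom tip^{t+j}q^{i+1}$. By (4), for bounded $i,j$,
$$\mathcal C_{ij}\subset\mathcal F^{t-i+j}_i\quad\text{and}\quad\mu(\mathcal C_{ij})\sim\mu(\mathcal F^{t-i+j}_i).\tag{5}$$

Let $W$ be the set of all pairs $(A,B)$ with $h_A(\ell)+h_B(\ell)\ge2t$ for some $\ell$. Interleaving the steps of two independent walks gives a single walk, so Lemma 3 yields
$$(\mu\times\mu)(W)\le\alpha^{2t}=(e^{2\lambda}+o(1))\,p^{2t}.$$
Taking $\ell=t+i+j$ shows that $\mathcal C_{ij}\times\mathcal C_{ji}\subset W$. These rectangles have total measure
$$p^{2t}q^2\sum_{i,j}\binom ti\binom tj(pq)^{i+j}=p^{2t}q^2(1+pq)^{2t}=(e^{2\lambda}+o(1))\,p^{2t}.$$
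Hence they cover $W$ up to measure $o(p^{2t})$.

Now let $\mathcal A,\mathcal B$ be as in Theorem 2, and shifted. By Lemma 4, $\mathcal A\times\mathcal B\subset W$. Put
$$x_{ij}=\frac{\mu(\mathcal A\cap\mathcal C_{ij})}{\mu(\mathcal A)},\qquad y_{ij}=\frac{\mu(\mathcal B\cap\mathcal C_{ji})}{\mu(\mathcal B)}.$$
Since $\mu(\mathcal A)\mu(\mathcal B)\ge cp^{2t}$, we have $\sum x_{ij}y_{ij}\ge1-o(1)$. On the other hand, $\sum\sqrt{x_{ij}y_{ij}}\le\frac12\sum(x_{ij}+y_{ij})\le1$. So $\sqrt{x_{ss'}y_{ss'}}\ge1-o(1)$ for some $(s,s')$. That is,
$$\mu(\mathcal A\cap\mathcal C_{ss'})\sim\mu(\mathcal A),\qquad\mu(\mathcal B\cap\mathcal C_{s's})\sim\mu(\mathcal B).\tag{6}$$
It follows that
$$c-o(1)\le p^{-2t}\mu(\mathcal C_{ss'})\mu(\mathcal C_{s's})\le w_sw_{s'}\le\frac{(2\Lambda)^{s+s'}}{(s+s')!}.$$
Thus $s+s'$ is at most a constant $L=L(\Lambda,c)$.

### Step 2. A trade-off between the two families

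This step does not assume shiftedness.

**Lemma 5.** *Let $k\ge1$ and $d\ge0$ be integers, and let $\mathcal P,\mathcal Q$ be cross $k$-intersecting. If $1-\mu(\mathcal P)<(1-\alpha)q^d$, then $\mu(\mathcal Q)\le\alpha^{2k+d}$.*

*Proof.* We may shift both families. By Lemma 3, with probability at least $q^d(1-\alpha)$ a random set $P$ avoids $[d]$ and has $h_P(\ell)\le-d$ for all $\ell\ge d$. So $\mathcal P$ contains such a set $P$.

Given $Q\in\mathcal Q$, Lemma 4 provides $\ell$ with $h_P(\ell)+h_Q(\ell)\ge2k>0$. Then $\ell>d$, since otherwise $h_P(\ell)=-\ell$. Hence $h_Q(\ell)\ge2k+d$, and Lemma 3 applies. ∎

**Lemma 6.** *Fix $\Lambda$, $s$, $s'$ and $\gamma\in(0,1)$. Let $t$ be large and $p\le\Lambda/t$. Let $|M|=t+s+s'$, $\mathcal F=\mathcal F_M$ and $\mathcal G=\mathcal G_M$. If $\mathcal A,\mathcal B$ are cross $t$-intersecting and $\mu(\mathcal A\cap\mathcal F)\ge\gamma\mu(\mathcal F)$, then the first inequality in (3) holds.*

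*Proof.* Put $a=\mu(\mathcal F\setminus\mathcal A)/\mu(\mathcal F)$, so that $(1+\gamma)a\le1-\gamma^2$. Let $d\ge0$ be any integer with $q^d\ge(1+\gamma)a$. For $H\subset M$ let
$$\mathcal A_H=\{T\subset[n]\setminus M:(M\setminus H)\cup T\in\mathcal A\},$$
and define $\mathcal B_H$ in the same way. These families are measured on the ground set $[n]\setminus M$.

Let $K\subset M$ with $|K|>s'$, and mark $s'+1$ points of $K$. Consider the sets $A$ for which $M\setminus A$ consists of exactly $s$ points, all unmarked. They form a subfamily of $\mathcal F$ of measure $\binom{t+s-1}sp^{t+s'}q^s\sim\mu(\mathcal F)$. By averaging, some set $H$ of $s$ unmarked points satisfies
$$1-\mu(\mathcal A_H)\le(1+o(1))a<(1-\alpha)q^d.$$
The sets $M\setminus H$ and $M\setminus K$ share $|M|-|H\cup K|$ points. So $\mathcal A_H$ and $\mathcal B_K$ are cross $k$-intersecting with
$$k=|H\cup K|-s-s'\ge\max\{1,\,|K|-s-s'\}.$$
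Lemma 5 gives $\mu(\mathcal B_K)\le\alpha^{2|K|-2s-2s'+d}$. Summing over $K$ and using $p+q\alpha^2=\alpha$, we get
$$\mu(\mathcal B\setminus\mathcal G)\le\alpha^{d-2s-2s'}\sum_{K\subset M}p^{|M|-|K|}(q\alpha^2)^{|K|}=\alpha^{t-s-s'+d}.$$

If $a=0$, let $d\to\infty$. Otherwise take $d$ maximal, so that $q^{d+1}<(1+\gamma)a\le1-\gamma^2$. Since $q\to1$, for large $t$ this gives $q^d\le4a$ and $d\ge D:=2s+s'+2$. Hence $\alpha^d\le(\alpha/q)^Dq^d=O(p^Da)$, and so $\mu(\mathcal B\setminus\mathcal G)=O(p^{t+s+2}a)$. As $\mu(\mathcal G)\ge p^{t+s}$, this is at most $pa\,\mu(\mathcal G)$ for large $t$. ∎

### Step 3. Conclusion

Let $\mathcal A,\mathcal B$ be as in Theorem 2. Apply shifts until both are shifted, and take $s,s'$ from Step 1 for the final pair. Put $\gamma=ce^{-2\Lambda}/4$.

By (5) and (6), the ratios $\mu(\mathcal A)/\mu(\mathcal F^u_s)$ and $\mu(\mathcal B)/\mu(\mathcal F^v_{s'})$ are at most $1+o(1)$. By (4), their product is at least $4\gamma-o(1)$. Hence
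$$\mu(\mathcal A)\ge3\gamma\mu(\mathcal F_M),\qquad\mu(\mathcal B)\ge3\gamma\mu(\mathcal G_M)$$
for every set $M$ of size $t+s+s'$. Since shifts preserve measure, this holds for every pair in the sequence of shifts.

Call $M$ *good* for such a pair $(\mathcal A',\mathcal B')$ if $\mu(\mathcal A'\cap\mathcal F_M)\ge\gamma\mu(\mathcal F_M)$. If $M$ is good, Lemma 6 gives the first inequality in (3) for this pair. Therefore
$$\mu(\mathcal B'\cap\mathcal G_M)\ge(3\gamma-p)\mu(\mathcal G_M)\ge2\gamma\mu(\mathcal G_M).$$
Lemma 6 with the roles reversed now gives the second inequality in (3), and this in turn gives
$$\mu(\mathcal A'\cap\mathcal F_M)\ge2\gamma\mu(\mathcal F_M).\tag{7}$$
By (5) and (6), $[t+s+s']$ is good for the final pair. This proves Theorem 2 for shifted families.

For general families, undo the shifts one at a time. Suppose that $M$ is good for $(S_{xy}\mathcal A',S_{xy}\mathcal B')$, and let $\tau$ be the transposition of $x$ and $y$. The shift sends each $A$ to $A$ or to $\tau A$. So by (7),
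$$\mu(\mathcal A'\cap\mathcal F_M)+\mu(\mathcal A'\cap\mathcal F_{\tau M})\ge\mu(S_{xy}\mathcal A'\cap\mathcal F_M)\ge2\gamma\mu(\mathcal F_M).$$
Thus $M$ or $\tau M$ is good for $(\mathcal A',\mathcal B')$, with the same $\gamma$. By induction the original pair has a good set, and (3) follows. ∎

## 4. Proof of Theorem 1

By (1), $\mu(\mathcal F^t_r)\ge\mu(\mathcal F^t_0)=p^t$. So Theorem 2 applies with $\Lambda=r+1$ and $c=1/2$. Swap and relabel so that $s\ge s'$ and $M=[t+s+s']$. Put
$$a_+=\frac{\mu(\mathcal A\setminus\mathcal F)}{\mu(\mathcal F)},\quad
a_-=\frac{\mu(\mathcal F\setminus\mathcal A)}{\mu(\mathcal F)},\quad
b_+=\frac{\mu(\mathcal B\setminus\mathcal G)}{\mu(\mathcal G)},\quad
b_-=\frac{\mu(\mathcal G\setminus\mathcal B)}{\mu(\mathcal G)}.$$
Then (3) says that $b_+\le pa_-$ and $a_+\le pb_-$.

**Proof of (c).** By the AM–GM inequality,
$$\sqrt{\frac{\mu(\mathcal A)\mu(\mathcal B)}{\mu(\mathcal F)\mu(\mathcal G)}}=\sqrt{(1+a_+-a_-)(1+b_+-b_-)}\le1-\frac{1-p}2(a_-+b_-).\tag{8}$$
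This gives (c). Equality in (c) forces $a_-=b_-=0$, and then $a_+=b_+=0$.

**The pair lies in $R$.** By (c), (4) and the hypothesis,
$$w_sw_{s'}\ge(1-\delta_1-o(1))\,w_r^2,\qquad\text{where }1-\delta_1>\tfrac{r+1}{r+2}.\tag{9}$$
We have $w_{i+1}/w_i=\lambda/(i+1)$ and $r-o(1)\le\lambda\le r+1$. Hence $w_i\le(1+o(1))w_r$ for all $i$, and $w_i\le(\frac{r+1}{r+2}+o(1))w_r$ whenever $|i-r|\ge2$. So $s,s'\in\{r-1,r,r+1\}$. The pair $(r+1,r-1)$ is excluded because $w_{r+1}w_{r-1}=\frac r{r+1}w_r^2$. Thus $(s,s')\in R$. Since $w_r=\Theta(1)$, (9) also shows that $w_s,w_{s'}=\Theta(1)$.

**Proof of (b) and (a).** By (4), both $f=p^{t-u}\mu(\mathcal F)$ and $g=p^{t-v}\mu(\mathcal G)$ are $\Theta(p^t)$. Therefore
$$X_*=fa_++gb_+\le p(fb_-+ga_-)\le O(p)\,(fa_-+gb_-)\le\epsilon_1X_\Delta.$$
This is (b). Then $X_{\mathcal F}-X=X_\Delta-2X_*\ge(1-2\epsilon_1)X_\Delta$, which gives (a) with its equality case.

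**Uniqueness.** Suppose that (a) and (b) also hold for $(\sigma,\sigma')\ne(s,s')$, where $(\sigma,\sigma')$ or its reverse lies in $R$. Mark the corresponding objects with hats. By (4),
$$\hat X_{\mathcal F}\le(2+o(1))\mu(\mathcal F^t_r)=O(p^t).$$
By (3) and the hypothesis, $\mu(\mathcal A)=\Theta(p^u)$ and $\mu(\mathcal B)=\Theta(p^v)$. So $\hat X\le\hat X_{\mathcal F}$ forces $\hat u\le u$ and $\hat v\le v$. Since $\hat u+\hat v=u+v$, both are equalities.

By (3) and (5), up to measure $o(p^u)$ the families $\mathcal A$ and $\hat{\mathcal F}$ lie in the disjoint cells $\mathcal C_{ss'}$ and $\mathcal C_{\sigma\sigma'}$. Thus $\mu(\mathcal A\cap\hat{\mathcal F})=o(p^u)$, and likewise $\mu(\mathcal B\cap\hat{\mathcal G})=o(p^v)$. By AM–GM, $X\ge2\theta\mu(\mathcal F^t_r)$. Therefore
$$\frac{\hat X_*}{\hat X_\Delta}\ge\frac{X-o(p^t)}{X+\hat X_{\mathcal F}}\ge\frac\theta{1+\theta}-o(1).$$
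This contradicts (b) if $\epsilon_1<\theta/(1+\theta)$. ∎

## 5. Consequences and remarks

The following corollaries are Theorems 2 and 3 of [8], the second now without shiftedness.

**Corollary 7.** *Let $t\ge t_0(r)$ and let $p>0$ satisfy (2). Every cross $t$-intersecting pair satisfies $\mu(\mathcal A)\mu(\mathcal B)\le\mu(\mathcal F^t_r)^2$. Equality holds if and only if $\mathcal A=\mathcal B\cong\mathcal F^t_k$, where $k=r$, or $k=r-1$ and $p=\frac r{t+2r-1}$, or $k=r+1$ and $p=\frac{r+1}{t+2r+1}$.*

*Proof.* Suppose $\mu(\mathcal A)\mu(\mathcal B)\ge\mu(\mathcal F^t_r)^2$ and apply Theorem 1(c). If $s=s'$, the result follows from (1). Otherwise $(s,s')=(k+1,k)$ for some $k\le r$. With $m=t+2k+1$, (4) gives
$$\frac{\mu(\mathcal F)\mu(\mathcal G)}{\mu(\mathcal F^t_k)\mu(\mathcal F^t_{k+1})}
=\frac{\binom m{k+1}\binom mk}{\binom{m-1}k\binom{m+1}{k+1}}\bigl(1+O(t^{-2})\bigr)
=\frac m{m+1}\bigl(1+O(t^{-2})\bigr)<1.$$
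Hence $\mu(\mathcal A)\mu(\mathcal B)<\mu(\mathcal F^t_r)^2$, a contradiction. ∎

**Corollary 8.** *Let $\epsilon\in(0,\frac12)$, $C>2$ and $0<\delta\le\delta_1<\frac\epsilon{r+1}$. Let $t\ge t_0(r,\epsilon,C,\delta_1)$ and $r+\epsilon\le tp\le r+1-\epsilon$. If $\mathcal A,\mathcal B$ are cross $t$-intersecting and $\mu(\mathcal A)\mu(\mathcal B)\ge(1-\delta)\mu(\mathcal F^t_r)^2$, then after permuting the ground set,*
$$\mu(\mathcal A\triangle\mathcal F^t_r)+\mu(\mathcal B\triangle\mathcal F^t_r)\le C\bigl(1-\sqrt{1-\delta}\bigr)\mu(\mathcal F^t_r).$$
*For $t$-nice families no permutation is needed.*

*Proof.* For large $t$ the hypotheses of Theorem 1 hold. Now $w_i\le(1-\frac\epsilon{r+1})w_r$ for all $i\ne r$, so (9) forces $s=s'=r$. By (3) and (8),
$$a_++a_-+b_++b_-\le(1+p)(a_-+b_-)\le2\,\frac{1+p}{1-p}\bigl(1-\sqrt{1-\delta}\bigr).$$
For large $t$ we have $2\frac{1+p}{1-p}\le C$. ∎

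Two of our statements are qualified more carefully than the printed ones in [8]. Both qualifications are necessary.

**Remark A.** Uniqueness subject to (a)–(c) fails whenever $\epsilon_1\ge\theta/(1+\theta)$. Fix $t$ and take $p=\frac{r+1}{t+2r+1}$, so that $\mu(\mathcal F^t_r)=\mu(\mathcal F^t_{r+1})$. Consider the $t$-nice pair $\mathcal A=\mathcal B=\{A\in\mathcal F^t_r:|A|\ge k\}$. As $n\to\infty$, choose $k$ so that $x=\mu(\mathcal A)/\mu(\mathcal F^t_r)$ tends to $\theta$ from above.

The pair $(r,r)$ satisfies (a)–(c). The pair $(r+1,r+1)$ satisfies (a) and (c), and for it
$$\frac{X_*}{X_\Delta}=\frac{x-z}{1+x-2z},\qquad\text{where }z=\frac{\mu(\mathcal A\cap\mathcal F^t_{r+1})}{\mu(\mathcal F^t_r)}\ge\theta p^{t+2r+2}.$$
The bound on $z$ comes from the members of $\mathcal A$ that contain $[t+2r+2]$. So for large $n$ the ratio is below $\theta/(1+\theta)$, and (b) holds too.

**Remark B.** In Corollary 8, $t_0$ cannot be uniform over all $\delta<\epsilon/(r+1)$. Take $r=0$ and $p=(1-\epsilon)/t$. The pair $(\mathcal F^{t-1}_1,\mathcal F^{t+1}_0)$ has product $(1-\epsilon q)p^{2t}$, and $\epsilon q<\epsilon$. Yet $\mu(\mathcal F^{t-1}_1\triangle\mathcal F^t_0)\ge(t-1)p^t$.

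**Sources of ideas.** The random walk method is Frankl's [4]. The comparison of $q^d$ with $\alpha^d$ in Lemma 5 is the mechanism behind the extremal cases in [5] and [8]. Upgrading a rough approximation through a trade-off inequality is in the spirit of [2]. Undoing compressions with the help of a local stability statement is a device used by Keevash and Long [6].

## References

1. R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces—optimal anticodes, *Adv. Appl. Math.* 20 (1998), 429–449.
2. D. Ellis, N. Keller and N. Lifshitz, Stability for the complete intersection theorem, and the forbidden intersection problem of Erdős and Sós, arXiv:1604.06135.
3. Y. Filmus, The weighted complete intersection theorem, *J. Combin. Theory Ser. A* 151 (2017), 84–101.
4. P. Frankl, The shifting technique in extremal set theory, in *Surveys in Combinatorics 1987*, Cambridge University Press, 81–110.
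5. P. Frankl, S. J. Lee, M. Siggers and N. Tokushige, An Erdős–Ko–Rado theorem for cross $t$-intersecting families, *J. Combin. Theory Ser. A* 128 (2014), 207–249.
6. P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, *J. Combin. Theory Ser. B* 145 (2020), 113–144.
7. S. J. Lee, M. Siggers and N. Tokushige, Towards extending the Ahlswede–Khachatrian theorem to cross $t$-intersecting families, *Discrete Appl. Math.* 216 (2017), 627–645.
8. S. J. Lee, M. Siggers and N. Tokushige, AK-type stability theorems on cross $t$-intersecting families, *European J. Combin.* 82 (2019), 102993; arXiv:1807.02252. Theorem numbers refer to the arXiv version.
9. Y. Wu and L. Feng, A complete solution to the Tokushige measure conjecture and its stability, arXiv:2608.29512 (2026).
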